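\documentclass{amsart}

\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,final]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Hycom}{Hycom}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remarks}[subsection]{Remarks}
\newtheorem{examples}[subsection]{Examples}

\begin{document}

\title[Homotopy Frobenius manifolds on de Rham cohomology]{The classification of homotopy Frobenius manifolds\\ on de Rham cohomology}
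\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homotopy Frobenius manifolds that arise on de Rham cohomology from a Poisson structure, a Jacobi structure, or any other commutative homotopy $\BV$-structure. They are parametrised by a quotient of the Givental group which depends only on the real homotopy type, and every non-zero bivector field produces all of them. We locate Merkulov's Frobenius manifold in this classification and, for six-manifolds with $b_1=0$, give its potential in closed form.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Koszul \cite{Kos85}, the differential forms on a Poisson manifold form a dg Batalin--Vilkovisky algebra. For a closed symplectic manifold with the hard Lefschetz property, Merkulov \cite{Mer98} applied to this algebra the construction of Barannikov and Kontsevich \cite{BK98}, and obtained a Frobenius manifold on the de Rham cohomology. The K\"ahler case was studied by Cao and Zhou \cite{CZ99}.

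Dotsenko, Shadrin and Vallette \cite{DSV} proved that the de Rham cohomology of every Poisson or Jacobi manifold is a homotopy Frobenius manifold. The key point is that the operator $D=d+z\Delta_1+z^2\Delta_2+\cdots$ encoding the $\BV$-structure is conjugate to $d$. We call a conjugating series a \emph{gauge}. Khoroshkin, Markarian and Shadrin \cite{KMS13} showed that a gauge of a $\BV$-algebra defines a hypercommutative algebra on the chain level, and that changes of gauge act through the Givental group; see also \cite{DSV15}. The resulting structure thus involves a choice, either of a gauge or of a Hodge-to-de Rham degeneration data from which a gauge is computed.

Two choices have been examined since. For the gauge given by contraction with the bivector, Guan and Muro \cite{GM} proved that the structure is homotopically trivial, and Cirici and Wilson \cite{CW} extended both existence and triviality to arbitrary second order operators of degree $-2$. For the gauge given by Hodge theory, Cirici and Horel \cite{CH} proved formality on compact K\"ahler manifolds, while \cite{CW} contains non-trivial Hermitian examples. These results do not say which structures occur, nor when two of them are isomorphic.

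\smallskip

We answer both questions. Let $M$ be a connected manifold with de Rham cohomology $H$, and let $G(H)$ be the Givental group of degree zero series $\id+z\gamma_1+z^2\gamma_2+\cdots$ in $\End(H)[[z]]$. To each $\gamma\in G(H)$ we attach a homotopy Frobenius manifold $\FF(M,\gamma)$ on $H$, which depends only on $\gamma$ and on the real homotopy type of~$M$. We also define, from the Sullivan minimal model of $M$, a group $\Adm(M)$ of automorphisms of $H[[z]]$.

\begin{theoremintro}[\ref{thm:class}, \ref{thm:formal}, \ref{thm:all}, \ref{thm:real}, \ref{thm:merkulov}]\leavevmode
\begin{enumerate}
\item Every commutative $\BV_\infty$-structure $D$ on the de Rham algebra of $M$ has a gauge, and every gauge yields one of the $\FF(M,\gamma)$. If $D\ne d$, for instance if $D$ comes from a non-zero Poisson or Jacobi bivector, then each $\FF(M,\gamma)$ is obtained from a suitable Hodge-to-de Rham degeneration data.
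\item The structures $\FF(M,\gamma)$ and $\FF(M,\gamma')$ are $\infty$-isomorphic if and only if $\gamma'=\varphi_0\gamma\varphi^{-1}$ for some $\varphi=\varphi_0+z\varphi_1+\cdots$ in $\Adm(M)$.
\item For every $\gamma$, the structure $\FF(M,\gamma)$ is formal if and only if $M$ is formal.
\item If $M$ is a closed hard Lefschetz symplectic manifold, then Merkulov's Frobenius manifold is the first stratum of $\FF(M,e^{z\Lambda})$, where $\Lambda$ is the dual Lefschetz operator on $H$.
\end{enumerate}
\end{theoremintro}

The triviality theorems for de Rham algebras of \cite{GM,CW} concern the point $\gamma=\id$. Statement~(3) was known for this point \cite{GM} and for the Hodge gauge of a compact K\"ahler manifold \cite{CH}. Statement~(1) shows that, once the degeneration data is allowed to vary, the construction retains nothing of the Poisson structure except that it is non-zero. The classification is finer than the one given by the first stratum, as we show on a closed $7$-manifold.

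By Statement~(4), Merkulov's Frobenius manifold depends only on the cohomology ring and the symplectic class. For a six-manifold with $b_1=0$, we prove that its potential differs from the classical one by the difference between the cubic intersection form and its multiplicative Legendre transform (Theorem~\ref{thm:six}). It has infinitely many non-zero operations already for the blow-up of $\mathbb{CP}^3$ at a point.

\smallskip

Our main tool is the description of genus zero theories by $J$-functions, due to Barannikov \cite{Bar01} and Givental \cite{Giv04}. We combine it with the morphisms of commutative $\BV_\infty$-algebras introduced by Cieliebak and Latschev \cite{CL09} and Bandiera \cite{Ban}, whose effect on Frobenius manifolds is also studied by Wen \cite{Wen}. The link between differential operators and stabilisers of the Givental action comes from \cite{DSV13}, and the link between the Barannikov--Kontsevich construction and that action from \cite{Sha09}. Like \cite{GM,CH,CW}, we use the gauge form of the construction throughout. We do not address the question, raised in \cite[Section~4]{DSV}, of matching it formula by formula with the homotopy transfer of \cite{DCV13}.

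\subsection*{Layout.} Section~\ref{sec:gauge} attaches a hypercommutative algebra to a gauge. Section~\ref{sec:class} contains the classification and formality theorems, for arbitrary connected dg algebras. Section~\ref{sec:deRham} determines the structures that occur on de Rham cohomology, and Section~\ref{sec:HL} treats hard Lefschetz manifolds.

\subsection*{Conventions.} The ground field $\KK$ has characteristic $0$, and it is $\RR$ for manifolds. Gradings are cohomological, and $z$ has degree $2$. Algebras are graded commutative and not necessarily unital. We handle graded symmetric multilinear maps on $A$ through their values on even elements of $\mm\otimes A$, where $B=\KK\oplus\mm$ runs over finite-dimensional local graded commutative algebras. This absorbs the Koszul signs. Directional derivatives $\partial_a$ are taken by adjoining square-zero variables to $B$.

\section{Gauges and hypercommutative algebras}\label{sec:gauge}

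In order to write exponentials, we adjoin a unit to our algebras. Operators $r$ are extended by $r(1)=0$, and maps $u$ between algebras by $u(1)=1$. An existing unit for which these equalities hold may be used instead.

\begin{definition}[Koszul brackets and cumulants]
The \emph{Koszul brackets} of an operator $r\colon A\to A$ and the \emph{cumulants} of a degree $0$ linear map $u\colon A\to A'$ are the graded symmetric maps defined by
\[
e^{-t}\,r(e^t)=\sum_{k\ge1}\frac{1}{k!}K_k(r)(t,\dots,t),\qquad
\log u(e^t)=\sum_{k\ge1}\frac1{k!}\kappa_k(u)(t,\dots,t).
\]
The operator $r$ has \emph{order at most $k$} if $K_{k+1}(r)=0$.
\end{definition}

In that case the higher brackets vanish too, and $r$ is determined by its values on products of at most $k$ algebra generators. The commutator of operators of orders $k$ and $l$ has order at most $k+l-1$, see \cite{Kos85}. Hence the series $r=\sum_{n\ge0}z^nr_n$ with $r_n$ of order at most $n+1$ form a Lie algebra $\dd(A)$. For $r\in\dd(A)$ and $T\in\mm\otimes A[[z]]$ of degree $2$, we have
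\begin{equation}\label{eq:Q}
r(e^{T/z})=z^{-1}Q_r(T)\,e^{T/z},\qquad
Q_r(T):=\sum_{k\ge1}\frac{z^{1-k}}{k!}K_k(r)(T,\dots,T)\in\mm\otimes A[[z]].
\end{equation}

\begin{definition}[Commutative $\BV_\infty$-algebra \cite{Kra00}, gauge \cite{DSV}]
A \emph{commutative $\BV_\infty$-algebra} is a dg algebra $(A,d)$ with a square-zero element $D=d+z\Delta_1+z^2\Delta_2+\cdots$ of degree $1$ in $\dd(A)$. Let $G(A)$ be the group of degree $0$ series $g=\id+zg_1+z^2g_2+\cdots$ in $\End(A)[[z]]$. A \emph{gauge} is an element $g\in G(A)$ such that $gD=dg$.
\end{definition}

The existence of a gauge is the gauge Hodge condition of \cite{DSV}, with $g=e^{-R(z)}$. A dg $\BV$-algebra is the case $D=d+z\Delta$, and we regard a dg algebra as the case $D=d$. Morphisms of commutative $\BV_\infty$-algebras are always strict here; the weaker maps that we need are the following ones.

\begin{definition}[Admissible map \cite{CL09,Ban}]
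A $\KK[[z]]$-linear map $u=\sum_{n\ge0} z^nu_n\colon A[[z]]\to A'[[z]]$ of degree $0$ is \emph{admissible} if $\kappa_k(u)$ is divisible by $z^{k-1}$ for all $k$. Equivalently, for every $T\in\mm\otimes A[[z]]$ of degree $2$, we have $u(e^{T/z})=e^{T'/z}$ with $T'\in\mm\otimes A'[[z]]$.
\end{definition}

Admissible maps compose. The map $T\mapsto T'$ has linear part $u$, so it is bijective when $u_0$ is, and then $u^{-1}$ is admissible. The condition on $\kappa_2$ says that $u_0$ is a morphism of algebras. If $u_0=\id$, then the coefficient of $z$ in $\kappa_3(u)$ is $K_3(u_1)$, so $u_1$ has order at most $2$.

\begin{lemma}\label{lem:exp}
If $r\in\dd(A)$ has degree $0$ and $r_0=0$, then $e^r$ is admissible.
\end{lemma}

\begin{proof}
The Laurent series $Y(s):=z\log(e^{sr}e^{T/z})$ has coefficients polynomial in $s$. It satisfies $Y(0)=T$ and $\partial_sY=Q_r(Y)$. By \eqref{eq:Q} and induction, all its derivatives at $s=0$ lie in $\mm\otimes A[[z]]$. Hence $Y(1)$ has no pole.
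\end{proof}

Let $g\in G(A)$, and let $\tau\in\mm\otimes A$ have degree $2$. We write $O(z^{-k})$ for an element of $z^{-k}(B\otimes A)[z^{-1}]$. There is a unique $T=T(\tau)\in\mm\otimes A[[z]]$ of degree $2$ such that
\begin{equation}\label{eq:J}
J(\tau):=g(e^{T/z})=1+z^{-1}\tau+O(z^{-2}).
\end{equation}
Indeed, this says that $gT$, plus terms at least quadratic in $T$, equals $\tau$, and it is solved by iteration since $\mm$ is nilpotent. The coefficient of $z^{-2}$ in $J(\tau)$ has the form
\[
\Phi(\tau)=\sum_{n\ge2}\frac1{n!}m_n(\tau,\dots,\tau),
\]
with $m_n$ graded symmetric of degree $4-2n$. We denote by $g\cdot A$ the space $A$ with the operations $m_n$.

Recall that such operations form a \emph{hypercommutative algebra}, or formal Frobenius manifold without pairing, if the product $a\circ b:=\partial_a\partial_b\Phi(\tau)$ is associative for all $\tau$ \cite{Get95,Man99}. We write $\Hycom$ for the corresponding operad, and $\BV/\Delta$ for the dg operad of dg $\BV$-algebras with a gauge. By \cite[Theorem~1.3]{KMS13}, an explicit sum over trees defines a quasi-isomorphism $\theta\colon\Hycom\to\BV/\Delta$.

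\begin{proposition}\label{prop:hycom}\leavevmode
\begin{enumerate}
\item The operations $m_n$ form a hypercommutative algebra. They are universal finite combinations of composites of the product and the $g_j$. The operation $m_2$ is the product, and $m_3=K_3(g_1)$. For $g=\id$, we have $m_n=0$ for $n\ge3$.
\item If $u\colon A[[z]]\to A'[[z]]$ is admissible and $g'u=u_0g$, then $u_0\colon g\cdot A\to g'\cdot A'$ is a morphism. In particular, $(gu)\cdot A=g\cdot A$ for every admissible $u\in G(A)$.
\item If $g$ is a gauge of $(A,D)$, then $d$ is a derivation of all the $m_n$.
\item For a dg $\BV$-algebra with a gauge, the $m_n$ are the operations given by $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The iteration gives universal formulas. By homogeneity, the indices $j$ of the $g_j$ in each term of $m_n$ add up to $n-2$. Put $Y:=\partial_aT\,\partial_bT+z\partial_a\partial_bT-\partial_{a\circ b}T$. Then
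\[
g(Ye^{T/z})=z^2\partial_a\partial_bJ-z\partial_{a\circ b}J=O(z^{-1}).
\]
The map sending $Y\in B\otimes A[[z]]$ to the regular part of $g(Ye^{T/z})$ is congruent to $g$ modulo $\mm$, so it is injective. Thus $Y=0$. With $T_0:=T|_{z=0}$, this gives
\begin{equation}\label{eq:assoc}
\partial_aT_0\,\partial_bT_0=\partial_{a\circ b}T_0 .
\end{equation}
The map $a\mapsto\partial_aT_0$ is the identity modulo $\mm$. Hence $\circ$ is associative, and $m_2$ is the product.

For $g=\id$, we have $T=\tau$. For $g=\id+\varepsilon z^lr$ with $\varepsilon^2=0$, the solution is
\[
T=\tau-\varepsilon\sum_{k\le l+1}\frac{z^{l+1-k}}{k!}K_k(r)(\tau,\dots,\tau),\qquad
J=e^{\tau/z}\Big(1+\varepsilon\sum_{k\ge l+2}\frac{z^{l-k}}{k!}K_k(r)(\tau,\dots,\tau)\Big).
\]
So, for $n\ge3$, the part of $m_n$ that is linear in the $g_j$ is $K_n(g_{n-2})$. In particular $m_3=K_3(g_1)$.

(2) We have $g'(e^{T'/z})=g'u(e^{T/z})=u_0J(\tau)=1+z^{-1}u_0\tau+O(z^{-2})$. By uniqueness, $J'(u_0\tau)=u_0J(\tau)$.

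(3) Let $\varepsilon$ have degree $-1$. By \eqref{eq:Q}, we have $(\id+\varepsilon d)J(\tau)=g(\id+\varepsilon D)e^{T/z}=g\big(e^{(T+\varepsilon Q_D(T))/z}\big)$. By uniqueness,
\begin{equation}\label{eq:der}
T(\tau+\varepsilon d\tau)=T(\tau)+\varepsilon Q_D(T(\tau)),\qquad
\Phi(\tau+\varepsilon d\tau)=\Phi(\tau)+\varepsilon d\Phi(\tau).
\end{equation}

(4) By (1) and (3), applied to free algebras, $m_n$ is a cocycle of degree $4-2n$ in $\BV/\Delta(n)$ that does not involve $\Delta$. So is the operation $\theta_n$ of \cite{KMS13}. The differential of $\BV/\Delta$ raises the number of $\Delta$'s by one, so such cocycles inject into the cohomology $\Hycom(n)$, which is one-dimensional in this degree. Finally, the term $g_{n-2}(a_1\cdots a_n)$ has coefficient $1$ in both $m_n$ and $\theta_n$.
\end{proof}

\section{Homotopy classification of gauges}\label{sec:class}

A \emph{homotopy Frobenius manifold} is an algebra over the Koszul resolution of $\Hycom$. Homotopy transfer puts such a structure on the cohomology of every dg hypercommutative algebra. Its first stratum is the induced hypercommutative structure. Two transferred structures are $\infty$-isomorphic if and only if the algebras are \emph{weakly equivalent}, that is, joined by a zigzag of quasi-isomorphisms \cite[Sections~10.3, 10.4 and~11.4]{LV12}. We call the structure \emph{trivial} if the algebra is weakly equivalent to one with $m_n=0$ for $n\ge3$, and \emph{formal} if the algebra is weakly equivalent to its cohomology.

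A gauge induces an isomorphism $H(g)\colon H(A[[z]],D)\to H(A)[[z]]$, which we call its \emph{splitting}. Two splittings differ by an element of $G(H(A))$. Every element $\gamma$ occurs in this way: if $i\colon H(A)\to A$ and $p\colon A\to H(A)$ are chain maps inducing the identity, then $(\id+i(\gamma-\id)p)\,g$ is a gauge with splitting $\gamma H(g)$.

\begin{proposition}[Homotopy invariance]\label{prop:inv}
Let $f\colon A\to A'$ be a quasi-isomorphism of commutative $\BV_\infty$-algebras, and let $g$ and $g'$ be gauges whose splittings correspond under $f$. Then $g\cdot A$ and $g'\cdot A'$ are weakly equivalent.
\end{proposition}

\begin{proof} We proceed in three steps, using Proposition~\ref{prop:hycom}(2) in each.
\begin{itemize}
\item[\underline{Step 1.}] Suppose that $f=\id$. The coefficients of $g'g^{-1}-\id$ are chain maps that vanish on cohomology, so $g'g^{-1}=\id+[d,s]$ with $s\in z\End(A)[[z]]$. The algebra $A\otimes\KK[t,dt]$, with the operator $D+d_t$, has the gauge $(\id+[d+d_t,ts])\,g$. Evaluation at $t=0$ and $t=1$ gives quasi-isomorphisms onto $g\cdot A$ and $g'\cdot A$.

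\item[\underline{Step 2.}] Suppose that $f$ is surjective, and let $\sigma$ be a section of $f$ commuting with $d$. Then $\tilde g:=g+\sigma(g'f-fg)$ is a gauge with $f\tilde g=g'f$. So $f\colon\tilde g\cdot A\to g'\cdot A'$ is a quasi-isomorphism. The gauges $\tilde g$ and $g$ have the same splitting, and Step~1 applies to them.

\item[\underline{Step 3.}] In general, the mapping path algebra $A\times_{A'}(A'\otimes\KK[t,dt])$ maps onto both $A$ and $A'$ by quasi-isomorphisms. It is the direct sum of $A$ and the acyclic complex $A'\otimes(t\KK[t]\oplus\KK[t]dt)$, compatibly with the operators $\Delta_n$. The gauge $g\oplus(g'\otimes\id)$ has a splitting that corresponds to those of $g$ and $g'$. We apply Step~2 twice.\qedhere
\end{itemize}
\end{proof}

\begin{definition}[The structures $\FF(A,\gamma)$]
Let $A$ be a dg algebra and let $\gamma\in G(H(A))$. We denote by $\FF(A,\gamma)$ the homotopy Frobenius manifold transferred from $g\cdot A$, where $g\in G(A)$ commutes with $d$ and induces $\gamma$.
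\end{definition}

By Proposition~\ref{prop:inv}, this is well defined up to $\infty$-isomorphism and invariant under quasi-isomorphisms of $A$. Since the operations are universal expressions in chain maps, its first stratum is $\gamma\cdot H(A)$.

The classification rests on a lifting property of admissible maps.

\begin{lemma}[Lifting]\label{lem:lift}
Let $N=S^+(V)$ be the augmentation ideal of a Sullivan algebra, and let $f\colon C\to C'$ be a surjective quasi-isomorphism of commutative $\BV_\infty$-algebras. Every admissible chain map $w\colon(N[[z]],d)\to(C'[[z]],D')$ equals $fs$ for some admissible chain map $s\colon(N[[z]],d)\to(C[[z]],D)$.
\end{lemma}

\begin{proof}
Choose a well-ordered basis of $V$ such that the differential of each element lies in the subalgebra generated by the earlier ones. Compare two monomials by the exponent of the largest generator at which they differ. This is a well-order, in which the proper divisors of a monomial $x$, and the monomials of $dx$, precede $x$.

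Let $c\colon N\to C[[z]]$ be a degree $0$ linear map sending the monomials of length $k$ into $z^{k-1}C[[z]]$. Put
\[
s(v_1\cdots v_k):=\sum_{P}\pm\prod_{I\in P}c(v_I),\qquad v_I:=\prod_{j\in I}v_j,
\]
where $P$ runs over the partitions of $\{1,\dots,k\}$. We claim that $s$ is admissible. By the Leonov--Shiryaev formula \cite{LS59}, the cumulant $\kappa_l(s)(x_1,\dots,x_l)$ of $l$ monomials is the same sum, taken over those partitions of the set of all their factors which connect $x_1,\dots,x_l$ to one another. Such partitions satisfy $\sum_{I\in P}(|I|-1)\ge l-1$, which proves the claim.

The map $w$ has this form, for the map $c'$ given by its cumulants on generators. We start with any lift $c$ of $c'$ with the required divisibility, so that $fs=w$. We then correct $c$ by transfinite induction to make $E:=Ds-sd$ vanish.

Suppose that $E$ vanishes on the monomials preceding $x=v_1\cdots v_k$. Take $T=\sum_j\varepsilon_jv_j$ with square-zero variables $\varepsilon_j$. Then
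\[
E(e^{T/z})=\pm\,\varepsilon_1\cdots\varepsilon_k\,z^{-k}E(x).
\]
Write $s(e^{T/z})=e^{T'/z}$. Both $Ds(e^{T/z})$ and $sd(e^{T/z})$ lie in $z^{-1}e^{T'/z}(B\otimes C[[z]])$: the first by \eqref{eq:Q}, and the second by differentiating in the direction $dT$. Multiplication by $e^{-T'/z}$ does not change a multiple of $\varepsilon_1\cdots\varepsilon_k$, so $E(x)$ is divisible by $z^{k-1}$. Moreover, $fE(x)=0$ and $DE(x)=-E(dx)=0$.

Since $\ker f$ is acyclic for $d$, the complex $(z^{k-1}(\ker f)[[z]],D)$ is acyclic. So $E(x)=-Dy$ for some $y$ in this complex. Adding $y$ to $c(x)$ adds $y$ to $s(x)$, preserves $fs=w$, and does not affect the earlier monomials. It therefore makes $E(x)$ vanish.
\end{proof}

For the rest of this section, $A$ is a unital dg algebra in non-negative degrees, with cohomology $H$ such that $H^0=\KK$. It has a minimal Sullivan model $\MM=\KK\oplus\MM^+$, and every quasi-isomorphism $\MM\to\MM$ is an isomorphism \cite[Section~14]{FHT01}. We identify $H(\MM)$ with $H$.

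\begin{definition}[The group $\Adm(A)$]
We denote by $\Adm(A)$ the group of automorphisms of $H[[z]]$ induced by the admissible automorphisms of $\MM[[z]]$ that commute with $d$.
\end{definition}

\begin{theorem}[Classification]\label{thm:class}
The structures $\FF(A,\gamma)$ and $\FF(A,\gamma')$ are $\infty$-isomorphic if and only if $\gamma'=\varphi_0\gamma\varphi^{-1}$ for some $\varphi\in\Adm(A)$. In particular, $\FF(A,\gamma)$ is trivial if and only if $\gamma\in\Adm(A)$.
\end{theorem}

\begin{proof}
We may assume that $A=\MM$. Let $g$ be a gauge inducing $\gamma$. If $\varphi$ is induced by $u$, then $g':=u_0gu^{-1}$ is a gauge inducing $\varphi_0\gamma\varphi^{-1}$. By Proposition~\ref{prop:hycom}(2), the map $u_0\colon g\cdot\MM\to g'\cdot\MM$ is an isomorphism.

Conversely, let $g'$ be a gauge inducing $\gamma'$, and suppose that $g\cdot\MM$ and $g'\cdot\MM$ are weakly equivalent. They are the restrictions along $\theta$ of the $\BV/\Delta$-algebras $(\MM,\Delta=0,g)$ and $(\MM,\Delta=0,g')$. Restriction along a quasi-isomorphism of operads is an equivalence of homotopy categories of algebras \cite[Theorem~4.7.4]{Hin97}. Hence there exist a dg $\BV$-algebra $C$ with a gauge $\tilde g$, and quasi-isomorphisms of dg $\BV$-algebras $f,f'\colon C\to\MM$, with $f$ surjective, such that
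\[
f\tilde g=gf,\qquad f'\tilde g=g'f'.
\]
By Lemma~\ref{lem:lift}, there is an admissible chain map $s\colon\MM^+[[z]]\to C[[z]]$ such that $fs$ is the inclusion. Extend $f's$ to an endomorphism $u$ of $\MM[[z]]$ by $u(1)=1$. It commutes with $d$. It is admissible, because $u(e^{(c+T)/z})=e^{c/z}u(e^{T/z})$ for a scalar series $c$.

Put $\varphi:=H(u)$. Then $\varphi_0=H(f')H(f)^{-1}$, so $u_0$ is a quasi-isomorphism, hence an automorphism, and $\varphi\in\Adm(A)$. In positive degrees of $H$, we have
\[
\gamma'\varphi=H(f')H(\tilde gs)=H(f')H(f)^{-1}H(gfs)=\varphi_0\gamma .
\]
Both $\gamma'\varphi$ and $\varphi_0\gamma$ fix $1$ for degree reasons, so they are equal.

Finally, if $g\cdot A$ is weakly equivalent to $\id\cdot A'$, then $A$ and $A'$ are weakly equivalent dg algebras. So $\FF(A,\gamma)$ is trivial if and only if it is $\infty$-isomorphic to $\FF(A,\id)$, and the last assertion follows.
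\end{proof}

\begin{theorem}[Formality]\label{thm:formal}
For every $\gamma$, the structure $\FF(A,\gamma)$ is formal if and only if $A$ is formal. In this case, $\FF(A,\gamma)$ is $\infty$-isomorphic to the strict algebra $\gamma\cdot H$, and $\Adm(A)$ consists of all admissible automorphisms of $H[[z]]$.
\end{theorem}

\begin{proof}
If $A$ is formal, there is a quasi-isomorphism $\rho\colon\MM\to H$ inducing the identity. Hence $\FF(A,\gamma)$ is $\infty$-isomorphic to $\FF(H,\gamma)=\gamma\cdot H$. Elements of $\Adm(A)$ are admissible, since cumulants pass to cohomology. If $\varphi$ is an admissible automorphism of $H[[z]]$, then Lemma~\ref{lem:lift} lifts $\varphi\rho|_{\MM^+}$ through the surjection $\rho$. Extending the lift by $1\mapsto1$ shows that $\varphi\in\Adm(A)$.

Conversely, suppose that $\FF(A,\gamma)$ is formal. Forgetting the operations $m_n$ for $n\ge3$, we see that $\MM$ and $H$ are weakly equivalent as non-unital dg algebras. Since $\MM^+$ is cofibrant, there is a morphism $\MM^+\to H$ inducing an isomorphism in positive degrees. Its unital extension is a quasi-isomorphism.
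\end{proof}

\section{De Rham cohomology of manifolds with a bivector field}\label{sec:deRham}

Let $M$ be a connected manifold of dimension $m$, with de Rham algebra $\Omega$ and cohomology $H$. We write $\FF(M,\gamma)$ and $\Adm(M)$ for $\FF(\Omega,\gamma)$ and $\Adm(\Omega)$. The contraction $\iota_\pi$ with a bivector field $\pi$ has order at most~$2$, so
\[
D_\pi:=e^{z\iota_\pi}\,d\,e^{-z\iota_\pi}=d+z[\iota_\pi,d]+\cdots
\]
is a commutative $\BV_\infty$-structure, as observed in \cite{CW}. For Poisson and Jacobi manifolds it is the structure of \cite[Sections~3 and~4]{DSV}. There are no other examples; for strict brackets, this is in essence classical \cite{KS95}.

\begin{proposition}\label{prop:bivector}
Every commutative $\BV_\infty$-structure on $(\Omega,d,\wedge)$ equals $D_\pi$ for a unique bivector field $\pi$.
\end{proposition}

\begin{proof}
The operator $\Delta_1$ kills functions and anticommutes with $d$, so it kills exact $1$-forms. Hence $\{f_1,f_2\}:=\Delta_1(f_1df_2)=K_2(\Delta_1)(f_1,df_2)$ is a derivation in $f_1$. It is skew-symmetric because $\Delta_1d(f_1f_2)=0$. So there is a unique $\pi$ with $\{f_1,f_2\}=\iota_\pi(df_1\wedge df_2)=[\iota_\pi,d](f_1df_2)$.

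Replacing $D$ by $e^{-z\iota_\pi}De^{z\iota_\pi}$, we may assume that this bracket is zero, and we must show that $D=d$. Embedding $M$ in a Euclidean space shows that $\Omega$ is generated by functions and their differentials. The operator $\Delta_1$ kills all $1$-forms, hence also $df_1\wedge df_2=d(f_1df_2)$. So it kills products of at most two generators, and $\Delta_1=0$. Then $\Delta_2$ anticommutes with $d$. It kills forms of degree at most $2$, hence also $df_1\wedge df_2\wedge df_3$, and $\Delta_2=0$. For $n\ge3$, the operator $\Delta_n$ kills products of at most $n+1$ generators, since $n+1<2n-1$.
\end{proof}

If $g$ is a gauge of $(\Omega,D_\pi)$, then $ge^{z\iota_\pi}$ commutes with $d$. We call $\gamma(g):=H(ge^{z\iota_\pi})\in G(H)$ the \emph{class} of~$g$.

\begin{theorem}\label{thm:all}
Every commutative $\BV_\infty$-structure on $\Omega$ has a gauge, and the homotopy Frobenius manifold defined by a gauge $g$ is $\FF(M,\gamma(g))$. For the gauge $e^{-z\iota_\pi}$, the operations $m_n$ with $n\ge3$ vanish identically on~$\Omega$.
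\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bivector}, we have $D=D_\pi$, so $e^{-z\iota_\pi}$ is a gauge. The map $e^{z\iota_\pi}$ is admissible by Lemma~\ref{lem:exp}. Proposition~\ref{prop:hycom}(2) then gives $g\cdot\Omega=(ge^{z\iota_\pi})\cdot\Omega$ for every gauge $g$.
\end{proof}

We now turn to the gauges that come from degeneration data. Choose a decomposition $\Omega=i(H)\oplus d\Omega\oplus S$, where $i$ selects representatives and $S$ is a complement of the closed forms. Let $p$ be the projection onto $H$. Let $h$ be $-(d|_S)^{-1}$ on $d\Omega$ and zero on the other summands. Then $(i,p,h)$ is a deformation retract, with $ip-\id=dh+hd$.

Since $D=D_\pi$ has a gauge, this retract is a Hodge-to-de Rham degeneration data, meaning that the transferred operators $\Delta_n'$ all vanish \cite[Theorem~2.1 and Remarks~2.2]{DSV}. With $D_+:=D-d$, the map $i_\infty:=(\id-hD_+)^{-1}i$ takes values in $D$-cocycles. The gauge attached to the retract in \cite[Remarks~2.2]{DSV} and \cite[Section~2]{CW} is
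\begin{equation}\label{eq:retract}
g=\id-hD_++ip\sum_{k\ge1}(D_+h)^k .
\end{equation}
As $hi_\infty=0$, we have $gi_\infty=i$. Therefore
\begin{equation}\label{eq:classretract}
\gamma(g)^{-1}=H(e^{-z\iota_\pi}i_\infty).
\end{equation}

\begin{theorem}[Realisation]\label{thm:real}
If $\pi\ne0$, then every $\gamma\in G(H)$ is the class of the gauge attached to some Hodge-to-de Rham degeneration data of $(\Omega,D_\pi)$.
\end{theorem}

\begin{proof} The idea is to prescribe $i_\infty$ first, and to choose $S$ afterwards.
\begin{itemize}
\item[\underline{Step 1.}] For $1\le k\le m-1$, the image of $d\Delta_1=d\iota_\pi d\colon\Omega^k\to\Omega^k$ has the dimension of the continuum.

\noindent
Up to sign, the symbol of this operator at a covector $\xi$ is $\beta\mapsto\xi\wedge\iota_X\beta$, where $X=\pi(\xi,-)$. Where $\pi\ne0$, we choose $\xi$ with $X\ne0$. Since $\xi(X)=0$, there is a coframe with $e^1=\xi$, $e^2(X)=1$ and $e^j(X)=0$ for $j>2$. The symbol is non-zero on $e^2\wedge\dots\wedge e^{k+1}$. So there are forms $\beta_1,\beta_2,\dots$ with disjoint compact supports and $d\Delta_1\beta_l\ne0$. After rescaling them, $\sum c_l\beta_l$ converges smoothly for every bounded sequence $(c_l)$. The image thus contains a copy of $\ell^\infty$.

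\item[\underline{Step 2.}] Fix a homogeneous basis of $H$. For each basis element $a$, there is a $D$-cocycle $\alpha^a=\sum_{j\ge0}z^j\alpha^a_j$ such that $e^{-z\iota_\pi}\alpha^a$ represents $\gamma^{-1}a$. We claim that they can be chosen so that the forms $d\alpha_j^a$, for all $a$ and $1\le j\le|a|/2$, are linearly independent.

\noindent
Let $\beta$ have degree $k=|a|-2j+1$, so that $1\le k\le m-1$. Adding $D(z^{j-1}\beta)$ to $\alpha^a$ preserves its class. It leaves $d\alpha^a_l$ unchanged for $l<j$, and adds $d\Delta_1\beta$ to $d\alpha_j^a$. Well-order the basis so that each element has fewer than continuum many predecessors. Treat the elements $a$ in this order and, for each of them, the indices $j$ in increasing order. By Step~1, we can move each $d\alpha_j^a$ out of the span of the forms already fixed.

\item[\underline{Step 3.}] Put $i(a):=\alpha_0^a$, which is a closed form representing $a$. By Step~2, there is a graded complement $S$ of the closed forms that contains all the $\alpha^a_j$ with $j\ge1$. Applying $h$ to $d\alpha^a+D_+\alpha^a=0$ gives $\alpha^a-i(a)=hD_+\alpha^a$. Hence $i_\infty(a)=\alpha^a$, and \eqref{eq:classretract} gives $\gamma(g)=\gamma$.\qedhere
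\end{itemize}
\end{proof}

\begin{remarks}$ \ $
\begin{itemize}
\item[$\diamond$] Only $\gamma=\id$ can be chosen compatibly with restriction to open subsets. Indeed, suppose that elements $\gamma^U\in G(H(U))$ are so compatible. Let $U$ be an open neighbourhood of the $k$-skeleton of a triangulation which deformation retracts onto it. For $n\ge1$, we have $H^{k+2n}(U)=0$, while $H^k(M)\to H^k(U)$ is injective. So $\gamma^M_n$ vanishes on $H^{k+2n}(M)$. In particular, every gauge made of differential operators gives the trivial structure.

\item[$\diamond$] Changing the model of the $\BV$-algebra gives nothing new. The existence of a gauge is invariant under quasi-isomorphisms, by \cite[Theorem~2.1]{DSV}. So Proposition~\ref{prop:inv} shows that any gauge on a commutative $\BV_\infty$-algebra weakly equivalent to $(\Omega,D_\pi)$ yields some $\FF(M,\gamma)$. For Poisson $\pi$, these are therefore exactly the structures that correspond, under $\theta$, to a $\BV/\Delta$-algebra with the homotopy type of Koszul's $\BV$-algebra.
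\end{itemize}
\end{remarks}

\begin{examples}$ \ $
\begin{itemize}
\item[$\diamond$] For $M=\mathbb{CP}^2$, we have $H=\RR[x]/(x^3)$. Let $\gamma=\id+zr$ with $r(x)=1$ and $r(x^2)=0$. Then $m_3(x,x,x)=3x^2\ne0$. So any symplectic form on $\mathbb{CP}^2$ has degeneration data giving a trivial structure, and others giving a non-trivial one.

\item[$\diamond$] The first stratum does not determine the structure. Let $M$ be an $S^3$-bundle over $S^2\times S^2$ whose Euler class generates the top cohomology. Its minimal model has generators $x,y$ of degree $2$ and $a,b,c$ of degree $3$, with $da=x^2$, $db=xy$, $dc=y^2$. Its cohomology lies in degrees $0,2,5,7$. Define $r\colon H\to H$ of degree $-2$ by $r(x)=1$, $r(y)=0$, and $r(X)s=r(s)X$ for $X\in H^7$ and $s\in H^2$. For degree reasons, $K_3(r)$ can only be non-zero on $s,t\in H^2$ and $e\in H^5$, where it equals
\[
r(s)te+r(t)se-r(se)t-r(te)s=0.
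\]
Hence $\gamma=e^{zr}$ is admissible, and the first stratum $\gamma\cdot H$ is trivial.

\noindent
Suppose that $\gamma\in\Adm(M)$ is induced by $u$. The coefficient of $z$ in $uu_0^{-1}$ is an operator $\tilde r$ on $\MM$ of order at most $2$, which commutes with $d$ and induces $r$. It kills $a$ and $b$, since $\MM^1=0$, hence also $x^2$ and $xy$. The order condition gives $\tilde r(x^3)=-3x^2$ and $\tilde r(x^2y)=-2xy$. As $d$ is injective on $\MM^3$, we get $\tilde r(xa)=-3a$ and $\tilde r(ya)=\tilde r(xb)=-2b$. Using the order condition again,
\[
\tilde r\,d(ab)=\tilde r(x^2b)-\tilde r(xya)=-6xb+(4ya+2xb)\ne0 .
\]
But $d\,\tilde r(ab)=0$, because $d$ vanishes on $\MM^4$. So $\gamma\notin\Adm(M)$, and $\FF(M,\gamma)$ is non-trivial by Theorem~\ref{thm:class}.
\end{itemize}
\end{examples}

\section{De Rham cohomology of hard Lefschetz manifolds}\label{sec:HL}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ with the hard Lefschetz property. We fix the sign of the Poisson bivector by $\iota_\pi\omega=n$, and put $\Delta=[\iota_\pi,d]$; the opposite convention replaces $z$ by $-z$. Let $L$ be the multiplication by $\omega$. The \emph{dual Lefschetz operator} is the unique operator $\Lambda$ of degree $-2$ on $H$ such that $[\Lambda,L]=n-k$ on $H^k$.

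The $d\Delta$-lemma holds on $M$ \cite{Mer98}, so there is a deformation retract with $\Delta i=0$ and $p\Delta=0$, see \cite[Section~2]{CH}. Its gauge \eqref{eq:retract} is $g=\id-zh\Delta$.

We recall Merkulov's Frobenius manifold \cite{Mer98,Man99}. Write $[-,-]=K_2(\Delta)$. One chooses a formal solution of
\[
d\Gamma+\tfrac12[\Gamma,\Gamma]=0,\qquad\Gamma(\tau)=i(\tau)+(\text{higher order terms in the image of }\Delta).
\]
The product $*$ on $H$ at the point $\tau$ is then determined by $\partial_a\Gamma\wedge\partial_b\Gamma\equiv\partial_{a*b}\Gamma$ modulo the image of $d_\Gamma:=d+[\Gamma,-]$. It has a potential with respect to the Poincar\'e pairing.

\begin{theorem}\label{thm:merkulov}
The gauge $g$ has class $e^{z\Lambda}$, and Merkulov's Frobenius manifold is $e^{z\Lambda}\cdot H$. In particular, it depends only on the ring $H$ and the class of $\omega$. Its ternary operation is $K_3(\Lambda)$, and all its operations of arity at least $3$ vanish if and only if $\Lambda$ has order at most $2$.
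\end{theorem}

\begin{proof}
Since $[\iota_\pi,d]=\Delta$ and $[\iota_\pi,\Delta]=0$, the operator $\iota_\pi$ preserves $\ker d\cap\ker\Delta$. Also $p\iota_\pi d=p\Delta=0$, so $p\iota_\pi=(p\iota_\pi i)p$ on closed forms. The identity $[\iota_\pi,L]=n-k$ on $\Omega^k$ now gives $p\iota_\pi i=\Lambda$, and then $p\iota_\pi^ji=\Lambda^j$. As $i_\infty=i$, Formula~\eqref{eq:classretract} gives $\gamma(g)=e^{z\Lambda}$. So the structure induced by $g\cdot\Omega$ on $H$ is $e^{z\Lambda}\cdot H$.

By \eqref{eq:Q}, we have $(d+z\Delta)e^{\Gamma/z}=0$. Hence
\[
g(e^{\Gamma/z})=(\id+hd)e^{\Gamma/z}=1+z^{-1}\sigma+O(z^{-2}),\qquad\sigma:=\Gamma+hd\Gamma=i(\tau)-dh\Gamma .
\]
Thus $\Gamma(\tau)=T(\sigma(\tau))$, where $\sigma$ is a cocycle representing $\tau$. Consider the map $y\mapsto\partial_yT_0$ at the point $\sigma$. It takes $\circ$ to $\wedge$, by \eqref{eq:assoc}. It takes $d$ to $d_\Gamma$, as one sees by differentiating \eqref{eq:der} at the cocycle $\sigma$ and setting $z=0$. It takes the cocycle $\partial_a\sigma$, which represents $a$, to $\partial_a\Gamma$.

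Now $\partial_a\sigma\circ\partial_b\sigma$ represents the product $a\circ b$ of $e^{z\Lambda}\cdot H$ at $\tau$, so it differs from $\partial_{a\circ b}\sigma$ by an exact form. Applying the above map, we find that $a*b=a\circ b$. The last assertions follow from Proposition~\ref{prop:hycom} and Lemma~\ref{lem:exp}.
\end{proof}

Suppose now that $n=3$. We rescale the integral so that the cubic form $v(x):=\frac16\int x^3$ on $H^2$ satisfies $v(\omega)=1$. The opposite of the Hessian of $\log v$ at $\omega$ is
\[
q(y,y')=\Big(\frac12\int\omega^2y\Big)\Big(\frac12\int\omega^2y'\Big)-\int\omega yy',
\]
and it is non-degenerate by the hard Lefschetz property.

\begin{definition}[Multiplicative Legendre transform, cf.\ \cite{EKP02}]
The equation $q(y,-)=d_x\log v$ defines a local analytic diffeomorphism $x\mapsto y$ of $H^2$ fixing $\omega$. The \emph{multiplicative Legendre transform} of $v$ is the germ $v_*(y):=1/v(x)$ at $\omega$. It is homogeneous of degree $3$.
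\end{definition}

\begin{theorem}\label{thm:six}
Let $M$ be a closed connected hard Lefschetz symplectic six-manifold with $b_1=0$. The potential of Merkulov's Frobenius manifold is
\[
F(\tau)=\frac16\int\tau^3+(v-v_*)(\omega-\tau_2),
\]
where $\tau_2$ is the component of $\tau$ in $H^2$. Either $v_*=v$ and $m_k=0$ for all $k\ge3$, or infinitely many $m_k$ are non-zero.
\end{theorem}

\begin{proof}
The potential is given by $\partial_aF=\int\Phi\,a$ and $F(0)=0$. For a scalar $c$, we have $J(\tau+c)=e^{c/z}J(\tau)$, so $m_k$ vanishes for $k\ge3$ when one argument is the unit. The symmetric form $\int m_k(a_1,\dots,a_k)a_0$ can only be non-zero in total degree $2(k+1)$. As $H^1=0$, all its arguments must then lie in $H^2$, for $k\ge3$. It is therefore enough to compute $F$ on $H^2$.

Let $w:=e^{-L}e^\Lambda e^{-L}$ be the Weyl element of the Lefschetz $\mathfrak{sl}_2$-action. It maps $H^k$ to $H^{6-k}$, and $w^2=-\id$ in even degrees. It satisfies $w(\omega^3/6)=1$, $w(\omega)=\omega^2/2$, and $w(y)=-\omega y$ for primitive $y\in H^2$. Hence $\int w(y)y'=q(y,y')$ on $H^2$.

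Let $t\in\mm\otimes H^2$ and $x=\omega+t$. Then $e^\Lambda e^t=e^\omega w(e^x)$, and its component in $H^0$ is $v(x)$. The component of $e^{z\Lambda}e^{t/z}$ in $H^{2k}$ is $z^{-k}$ times that of $e^\Lambda e^t$. So $T=t-z\log v(x)$ solves \eqref{eq:J} for some $\tau\in\mm\otimes H^2$, and
\[
e^{-\omega}J(\tau)|_{z=1}=\frac{w(e^x)}{v(x)} .
\]
In degrees $2$ and $4$, this reads
\[
\tau-\omega=\frac{w(x^2/2)}{v(x)},\qquad\Phi-\omega\tau+\frac{\omega^2}2=\frac{w(x)}{v(x)} .
\]
Applying $w$ to the first equation gives $q(y,-)=d_x\log v$ for $y:=\omega-\tau$. Euler's identity gives $q(y,x)=3$, so $d\log v_*(y)=-q(y,dx)=q(x,dy)$. The second equation now yields
\[
dF=\int\Phi\,d\tau=\int\Big(\omega\tau-\frac{\omega^2}2\Big)d\tau-\frac{q(x,dy)}{v(x)}
=d\big(v(\tau)+v(\omega-\tau)-v_*(\omega-\tau)\big).
\]
This proves the formula, since $v(\omega)=v_*(\omega)$.

If only finitely many $m_k$ are non-zero, then $v_*$ is a polynomial, hence a cubic form. As $m_2$ is the cup product, $v-v_*$ vanishes to order $4$ at $\omega$. So $v_*=v$.
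\end{proof}

\begin{examples}$ \ $
\begin{itemize}
\item[$\diamond$] On a surface of area $1$, Theorem~\ref{thm:merkulov} gives $m_3(a,b,c)=-(a,b)c-(b,c)a-(c,a)b$ on $H^1$, where $(a,b)=\int ab$. This is non-zero exactly when the genus is at least $2$. Thus the triviality theorem of \cite{GM}, which concerns the gauge $e^{-z\iota_\pi}$, does not extend to Merkulov's structure.

\item[$\diamond$] For the blow-up of $\mathbb{CP}^3$ at a point, $v$ is proportional to $x_1^3-x_2^3$, with $x_1>x_2>0$ at a K\"ahler class. The functions $\xi_j=x_j^2/v(x)$ are linear coordinates of $y$, and $v_*$ is proportional to $(\xi_1^{3/2}-\xi_2^{3/2})^2$. This is not a polynomial, so infinitely many operations are non-zero for every K\"ahler form. Cubic forms with a polynomial transform are related to Jordan algebras, see \cite{EKP02}.
\end{itemize}
\end{examples}

\end{document}
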